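# A short proof of convergence of the binary tree expansion for Polchinski's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obernolte and Salmhofer proved that the binary tree expansion of the fermionic effective action converges if the covariance has finite Gram and decay constants. We prove their theorem, with smaller constants, by one induction on the tree. The fermionic cancellations enter through a single lemma of linear algebra about the mass norm of the exterior algebra. The proof needs no leaf trees, forest formula, copies of the field or operator representation. It extends to determinant bounds and to a general scale dependence of the covariance.

## 1. Introduction

Wilson's renormalization group [Wi] describes a field theory by a family of effective actions, each obtained by integrating out part of the fluctuations. If the covariance is switched on continuously, the effective action obeys Polchinski's equation [Po], a heat equation in field space with a quadratic nonlinearity. This equation allows one to estimate Green functions inductively, without looking at individual Feynman graphs. For fermions one would like the same induction to prove convergence of perturbation theory.

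Brydges and Kennedy [BK] majorized the solution by that of a Hamilton–Jacobi equation in one variable. Brydges and Wright [BW] applied the method to fermions, but their argument had a gap; see its erratum and [SW]. The difficulty is visible in the standard estimate
$$\|e^{\frac\tau2\Delta_C}F\|_h\le\|F\|_{h+\sqrt\tau\,\gamma_C}.$$
The shifts $\sqrt\tau\,\gamma_C$ add up to an arbitrarily large amount when the flow is cut into short steps.

The usual proofs therefore expand first and apply Gram's inequality afterwards. This is done with tree formulas in [Le, AR, SW], along a continuous flow in [DR, Gr], and with an inductive expansion in [FKT]. More recently, Kroschinsky, Marchetti and Salmhofer [KMS] closed the gap in the majorant method. Duch [Du] solved the flow equation directly, in a scale-dependent norm built on the filtered noncommutative probability space of De Vecchi, Fresta and Gubinelli [DFG].

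Obernolte and Salmhofer [OS] iterate the integrated equation, which gives a sum over binary trees, and prove that this sum converges. They expand each binary tree in a second family of trees, the leaf trees, and count those with prescribed degrees.

In this paper we estimate the iteration directly. A product of linear fields depends, up to a scalar, only on the subspace that they span. In a suitable basis of that subspace the covariance splits into $2\times2$ blocks, and Gaussian convolution acts on each block separately. As a result, convolution shifts the *square* of the parameter in the mass norm, and these shifts add up correctly along the flow. The remaining steps are the Leibniz rule and a comparison with a geometric series.

The closest earlier work is [Du], with [DFG]. The idea of using a scale-dependent algebra norm in which the heat flow contracts is taken from there. The majorant in Section 4 is of the type introduced in [BK], and the geometric series is Cauchy's classical majorant. The mass norm comes from geometric measure theory, where the same choice of basis proves Wirtinger's inequality [Fe, §1.8]. Projective norms and decompositions into simple tensors have been used for fermions in [ABDG, Lo]. What appears to be new is Lemma 4 and the resulting proof of convergence.

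## 2. Setup and main results

### 2.1. Grassmann algebra setup

We use the setting of [OS]. Let $\mathcal X$ be a finite set, such as a lattice of spacing $\epsilon$ times a set of internal indices, and write $\int dX=\epsilon^d\sum_{X\in\mathcal X}$. Let $\mathcal A$ be the complex Grassmann algebra with generators $\psi(X)$, $X\in\mathcal X$. Each $F\in\mathcal A$ has a unique expansion
$$F=\sum_{m\ge0}\int dX_1\cdots dX_m\;F_m(X_1,\dots,X_m)\,\psi(X_1)\cdots\psi(X_m)$$
with antisymmetric kernels $F_m$. We write $F(0)=F_0$ for the constant term and $F^-(\Psi)=F(-\Psi)$. For $h>0$, set
$$\|F\|_h=\sum_{m\ge1}\|F_m\|_{1,\infty}\,h^m,\qquad \|F_m\|_{1,\infty}=\sup_{X_1}\int dX_2\cdots dX_m\,|F_m(X_1,\dots,X_m)|.$$
By antisymmetry, it does not matter which argument is held fixed.

Let $\partial_X$ be the left derivative with respect to $\psi(X)$, and let $\nabla_X=\epsilon^{-d}\partial_X$. For a real skew-symmetric matrix $C$ on $\mathcal X$, define
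$$\Delta_C=\int dX\,dY\;C(X,Y)\nabla_X\nabla_Y=\sum_{X,Y}C(X,Y)\,\partial_X\partial_Y,$$
$$(\nabla F,C\nabla G)=\int dY\,dZ\;C(Y,Z)\,\nabla_YF\;\nabla_ZG,\qquad |C|=\sup_X\int dY\,|C(X,Y)|.$$
The matrix $C$ has *Gram constant* $\gamma_C>0$ if there are vectors $f_X,g_X$ in a Hilbert space with
$$C(X,Y)=\langle f_X,g_Y\rangle,\qquad \|f_X\|\le\gamma_C,\quad\|g_X\|\le\gamma_C. \tag{1}$$

### 2.2. Polchinski's equation and its formal solution in binary trees

Put $P_t=e^{\frac t2\Delta_C}$. For an even interaction $\mathcal V\in\mathcal A$, the effective action with covariance $tC$ is $\mathcal G(t)=-\log(P_te^{-\mathcal V})$. The integrated form of Polchinski's equation reads
$$\mathcal G(t)=P_t\mathcal V-\frac12\int_0^tds\;P_{t-s}\big(\nabla\mathcal G(s),C\nabla\mathcal G(s)\big),\qquad 0\le t\le1. \tag{2}$$
We start from this equation, and our estimates hold for every $\mathcal V\in\mathcal A$.

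A planar binary tree is either a single leaf $\bullet$ or an ordered pair $(T_1,T_2)$ of such trees joined at a fork. Let $\mathfrak B_l$ be the set of trees with $l$ leaves. Define
$$\mathcal G_\bullet(t)=P_t\mathcal V,\qquad \mathcal G_{(T_1,T_2)}(t)=-\frac12\int_0^tds\;P_{t-s}\big(\nabla\mathcal G_{T_1}(s),C\nabla\mathcal G_{T_2}(s)\big), \tag{3}$$
and $\mathcal G_l=\sum_{T\in\mathfrak B_l}\mathcal G_T$. Comparing orders in $\mathcal V$ shows that $\sum_{l\ge1}\mathcal G_l$ is the unique formal solution of (2) that vanishes at $\mathcal V=0$. It is therefore the series of [OS, Theorem 5], where the recursion (3) is written out in closed form.

A tree in $\mathfrak B_l$ is determined by listing its $2l-1$ vertices in depth-first order and recording which are leaves. The last one is always a leaf, so
$$|\mathfrak B_l|\le4^{l-1}. \tag{4}$$

### 2.3. Convergence of the tree expansion

The following is the main theorem of [OS], Theorem 6 there.

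**Theorem 1.** *Suppose that $C$ has Gram constant $\gamma_C$ and that $|C|\le\omega_C\gamma_C^2$ with $\omega_C>0$. For $h>0$, put $h'=h+(\sqrt{2e}+1)\gamma_C$. Then for all $l\ge1$,*
$$\|\mathcal G_l(1)\|_h\le2\,(4e\,\omega_C)^{l-1}\,\|\mathcal V\|_{h'}^l. \tag{5}$$
*If $z=4e\,\omega_C\|\mathcal V\|_{h'}<1$, the series $\mathcal G(t)=\sum_l\mathcal G_l(t)$ converges for $0\le t\le1$, and for all $L\ge1$,*
$$\|\mathcal G(1)\|_h\le\frac{2\|\mathcal V\|_{h'}}{1-z},\qquad \Big\|\mathcal G(1)-\sum_{l=1}^{L-1}\mathcal G_l(1)\Big\|_h\le\frac{2}{4e\,\omega_C}\,\frac{z^L}{1-z}. \tag{6}$$

We deduce it from a bound on each tree.

**Theorem 2.** *Suppose that $C$ has Gram constant $\gamma_C$. For all $h,\rho>0$, $t\in[0,1]$ and $T\in\mathfrak B_l$,*
$$\|\mathcal G_T(t)\|_h\le\frac1{3l-2}\left(\frac{2t|C|}{\rho^2}\right)^{l-1}\|\mathcal V\|_{h+\gamma_C+\rho}^{\,l}. \tag{7}$$

Both theorems are proved in Section 4, using the seminorms constructed in the next section.

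## 3. The mass seminorm and Gaussian convolution

Let $E$ be the real vector space of linear fields $a=\sum_Xa_X\psi(X)$ with $a_X\in\mathbb R$. A real skew-symmetric matrix $D$ defines the alternating form $D(a,b)=\sum_{X,Y}a_XD(X,Y)b_Y$ on $E$. All quadratic forms below are nonnegative and may be degenerate. We say that a quadratic form $q$ on $E$ *dominates* $D$ if
$$|D(a,b)|\le\sqrt{q(a)\,q(b)}\qquad\text{for all }a,b\in E.$$

**Definition 3** (Mass). For a quadratic form $q$ on $E$ and $F\in\mathcal A$, let
$$\mathbf M_q(F)=\inf\Big\{\sum_\nu|c_\nu|\prod_{i=1}^{n_\nu}\sqrt{q(a_{\nu,i})}\;:\;F=\sum_\nu c_\nu\,a_{\nu,1}\cdots a_{\nu,n_\nu}\Big\}.$$
Here the sums are finite, $c_\nu\in\mathbb C$, $n_\nu\ge0$ and $a_{\nu,i}\in E$. Empty products equal $1$.

Representations can be added and multiplied, so $\mathbf M_q$ is a submultiplicative seminorm. Changing the signs of the $a_{\nu,i}$ gives $\mathbf M_q(F^-)=\mathbf M_q(F)$. Since $F(0)$ is the sum of the $c_\nu$ with $n_\nu=0$, we also have $|F(0)|\le\mathbf M_q(F)$.

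**Lemma 4.** *Let $q,q'$ be quadratic forms on $E$, and suppose that $q'$ dominates $D$. Then for all $F\in\mathcal A$,*
$$\mathbf M_q\big(e^{\frac12\Delta_D}F\big)\le\mathbf M_{q+q'}(F).$$

*Proof.* Put $Q=q+q'$. By the triangle inequality and Definition 3, it suffices to show that
$$\mathbf M_q\big(e^{\frac12\Delta_D}(a_1\cdots a_n)\big)\le\prod_{i=1}^n\sqrt{Q(a_i)}. \tag{8}$$
We may assume that $Q$ is positive definite: add $\varepsilon\sum_Xa_X^2$ to $q'(a)$ and let $\varepsilon\downarrow0$ in (8). We may also assume that the $a_i$ are linearly independent, since otherwise their product is zero.

Apply the normal form of a real skew-symmetric matrix [HJ, §2.5] to $D$ on the span of the $a_i$. It gives a $Q$-orthonormal basis $e_1,\dots,e_n$ of this span in which the only possibly nonzero entries $D(e_i,e_j)$ with $i<j$ are
$$\lambda_k=D(e_{2k-1},e_{2k}),\qquad 1\le k\le n/2.$$
Write $a_i=\sum_jB_{ij}e_j$. Then $a_1\cdots a_n=(\det B)\,e_1\cdots e_n$, and Hadamard's inequality gives
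$$|\det B|\le\prod_i\Big(\sum_jB_{ij}^2\Big)^{1/2}=\prod_i\sqrt{Q(a_i)}.$$
It remains to show that $e^{\frac12\Delta_D}(e_1\cdots e_n)$ has $\mathbf M_q$ at most $1$.

On polynomials in the $e_j$, the chain rule gives $\partial_X=\sum_j(e_j)_X\,\partial_{e_j}$, and hence $\frac12\Delta_D=\sum_k\lambda_k\,\partial_{e_{2k-1}}\partial_{e_{2k}}$. Each term of this sum acts on its own pair of generators. Therefore
$$e^{\frac12\Delta_D}(e_1\cdots e_n)=\Big(\prod_{1\le k\le n/2}(e_{2k-1}e_{2k}-\lambda_k)\Big)\,e_*, \tag{9}$$
where $e_*=1$ for even $n$ and $e_*=e_n$ for odd $n$. In both cases $\mathbf M_q(e_*)\le1$. For the other factors, domination and the Cauchy–Schwarz inequality give
$$\mathbf M_q(e_{2k-1}e_{2k}-\lambda_k)\le\sqrt{q(e_{2k-1})q(e_{2k})}+\sqrt{q'(e_{2k-1})q'(e_{2k})}\le\sqrt{Q(e_{2k-1})Q(e_{2k})}=1.$$
Submultiplicativity completes the proof. ∎

**Corollary 5.** *If $C$ has Gram constant $\gamma_C$, there are seminorms $|\cdot|_t$ on $\mathcal A$, $0\le t\le1$, such that*

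- **(N1)** $|FG|_t\le|F|_t\,|G|_t$ *and* $|F^-|_t=|F|_t$;
- **(N2)** $|F(0)|\le|F|_t$;
- **(N3)** $|\psi(X_1)\cdots\psi(X_n)|_0\le\gamma_C^n$ *for* $n\ge0$;
- **(N4)** $|P_{t-s}F|_t\le|F|_s$ *for* $0\le s\le t\le1$.

*Proof.* With the vectors in (1), put $f_a=\sum_Xa_Xf_X$, $g_a=\sum_Xa_Xg_X$ and
$$q(a)=\tfrac12\|f_a\|^2+\tfrac12\|g_a\|^2.$$
Then $q(\psi(X))\le\gamma_C^2$. Since $C$ is skew-symmetric,
$$|C(a,b)|=\tfrac12\big|\langle f_a,g_b\rangle-\langle f_b,g_a\rangle\big|\le\tfrac12\big(\|f_a\|\|g_b\|+\|g_a\|\|f_b\|\big)\le\sqrt{q(a)q(b)}. \tag{10}$$
Set $|F|_t=\mathbf M_{(1-t)q}(F)$. Properties (N1)–(N3) follow from Definition 3 and the remarks after it. By (10), the form $(t-s)q$ dominates $(t-s)C$, so (N4) is Lemma 4. ∎

## 4. Proof of convergence

From now on the Gram representation is used only through (N1)–(N4).

### 4.1. Majorants

For $F\in\mathcal A$, define a polynomial in one variable $x$ by
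$$N_t(F)(x)=\sum_{m\ge1}b_{t,m}(F)\,\frac{x^m}{m!},\qquad b_{t,m}(F)=\sup_{X_1}\int dX_2\cdots dX_m\;|\nabla_{X_m}\cdots\nabla_{X_1}F|_t.$$
The derivatives anticommute, so any of the $m$ variables can be the one held fixed.

Fix $h>0$. For functions of $x$ that are smooth near $h$, write
$$u\preceq w\qquad\text{if}\qquad 0\le u^{(k)}(h)\le w^{(k)}(h)\quad\text{for all }k\ge0.$$
This relation is transitive and is preserved by differentiation and multiplication. For polynomials with nonnegative coefficients, it follows from the coefficientwise inequality. Each map $F\mapsto N_t(F)^{(k)}(h)$ is a seminorm, so integrals of elements of $\mathcal A$ can be estimated under the integral sign.

**Lemma 6.** *For $F,G\in\mathcal A$ and $0\le s\le t\le1$:*

1. $\|F\|_h\le N_t(F)(h)$;
2. $N_0(F)\preceq\|F\|_{x+\gamma_C}$;
3. $N_t(P_{t-s}F)\preceq N_s(F)$;
4. $N_t\big((\nabla F,C\nabla G)\big)\preceq|C|\;N_t(F)'\,N_t(G)'$.

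*Proof.* Antisymmetry of the kernels gives
$$\nabla_{X_m}\cdots\nabla_{X_1}F=\sum_{n\ge m}\frac{n!}{(n-m)!}\int dX_{m+1}\cdots dX_n\;F_n(X_1,\dots,X_n)\,\psi(X_{m+1})\cdots\psi(X_n).$$
The constant term is $m!\,F_m(X_1,\dots,X_m)$, so (N2) implies item 1. By (N3),
$$\frac{b_{0,m}(F)}{m!}\le\sum_{n\ge m}\binom nm\gamma_C^{\,n-m}\,\|F_n\|_{1,\infty}.$$
The right side is the coefficient of $x^m$ in $\|F\|_{x+\gamma_C}$, which proves item 2. Item 3 follows from (N4), because $P_{t-s}$ commutes with every $\nabla_X$.

For item 4, let $\nabla_I$ denote the ordered product of the $\nabla_{X_i}$ with $i\in I\subset\{1,\dots,m\}$. The Leibniz rule $\nabla_X(FG)=(\nabla_XF)G+F^-\nabla_XG$ and (N1) give
$$\big|\nabla_{X_m}\cdots\nabla_{X_1}(\nabla F,C\nabla G)\big|_t\le\sum_I\int dY\,dZ\;|\nabla_I\nabla_YF|_t\;|C(Y,Z)|\;|\nabla_{I^c}\nabla_ZG|_t.$$
Hold $X_1$ fixed and integrate over the other variables. If $1\in I$, integrate first over the $X_i$ with $i\in I^c$, then over $Z$, and finally over $Y$ and the remaining $X_i$. These three steps produce the factors $b_{t,m-|I|+1}(G)$, $|C|$ and $b_{t,|I|+1}(F)$. If $1\notin I$, exchange the roles of the two factors and use $|C(Y,Z)|=|C(Z,Y)|$. Thus
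$$b_{t,m}\big((\nabla F,C\nabla G)\big)\le|C|\sum_{k=0}^m\binom mk\,b_{t,k+1}(F)\,b_{t,m-k+1}(G).$$
The right side is the coefficient of $x^m/m!$ in $|C|\,N_t(F)'N_t(G)'$. ∎

### 4.2. Proof of Theorems 1 and 2

*Proof of Theorem 2.* Put $R=h+\rho$ and $A=\|\mathcal V\|_{R+\gamma_C}$. We show by induction on $l$ that for all $T\in\mathfrak B_l$ and $t\in[0,1]$,
$$N_t\big(\mathcal G_T(t)\big)\preceq\frac{(2|C|t)^{l-1}}{3l-2}\;\frac{(A\rho)^l}{(R-x)^{3l-2}}. \tag{11}$$
At $x=h$ this gives (7), by item 1 of Lemma 6.

Let $l=1$. The polynomial $v(x)=\|\mathcal V\|_{x+\gamma_C}$ has nonnegative coefficients, so Taylor's formula at $h$ gives $\rho^kv^{(k)}(h)/k!\le v(h+\rho)=A$ for every $k$. This says that $v\preceq A\rho/(R-x)$. By items 3 and 2 of Lemma 6,
$$N_t(P_t\mathcal V)\preceq N_0(\mathcal V)\preceq v\preceq\frac{A\rho}{R-x}.$$

Now let $T=(T_1,T_2)$, where $T_i$ has $l_i$ leaves and $l=l_1+l_2$. Differentiating the inductive hypothesis gives
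$$N_s\big(\mathcal G_{T_i}(s)\big)'\preceq(2|C|s)^{l_i-1}\,\frac{(A\rho)^{l_i}}{(R-x)^{3l_i-1}}.$$
By items 3 and 4 of Lemma 6, the integrand in (3) therefore satisfies
$$N_t\Big(P_{t-s}\big(\nabla\mathcal G_{T_1}(s),C\nabla\mathcal G_{T_2}(s)\big)\Big)\preceq|C|\,(2|C|s)^{l-2}\,\frac{(A\rho)^l}{(R-x)^{3l-2}}.$$
Finally, since $l\ge2$,
$$\frac12\int_0^t|C|\,(2|C|s)^{l-2}\,ds=\frac{(2|C|t)^{l-1}}{4(l-1)}\le\frac{(2|C|t)^{l-1}}{3l-2}. \tag{12}$$
This proves (11). ∎

*Proof of Theorem 1.* Take $\rho=\gamma_C$ in (7) and use (4). This gives
$$\sum_{T\in\mathfrak B_l}\;\sup_{0\le t\le1}\|\mathcal G_T(t)\|_h\le(8\,\omega_C)^{l-1}\,\|\mathcal V\|_{h+2\gamma_C}^{\,l}. \tag{13}$$
Since $8<4e$ and $2<\sqrt{2e}+1$, we obtain (5).

If $z<1$, then (13) is summable in $l$, so the nonconstant part of the series converges. The bilinear term in (3) depends only on the nonconstant parts of its arguments. As $\mathcal A$ is finite-dimensional, the constant term of $\mathcal G_{(T_1,T_2)}(t)$ is at most
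$$K\,\sup_s\|\mathcal G_{T_1}(s)\|_h\;\sup_s\|\mathcal G_{T_2}(s)\|_h$$
in modulus, with $K$ independent of the trees and of $t$. These bounds are summable as well. Hence the series converges in $\mathcal A$, absolutely and uniformly in $t$, and its sum solves (2). Summing (5) over $l\ge1$ and over $l\ge L$ gives (6). ∎

## 5. Discussion and outlook

The proof takes two facts from linear algebra: Hadamard's inequality and the normal form of a skew-symmetric matrix. The fermionic cancellation occurs in (9), where only $\lfloor n/2\rfloor$ of the $\binom n2$ possible contractions survive.

In [OS], the number of leaf trees with given degrees is estimated by a separate induction and then cancelled against the integrals over the flow parameters. Here this is replaced by differentiating a power of $R-x$ and by the inequality $4(l-1)\ge3l-2$. The interpolation matrices, their positivity and the expansion in determinants are replaced by Lemma 4.

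Compared with [SW], no Brydges–Battle–Federbush formula or Cayley formula is needed. Compared with [KMS], the convolution in the nonlinear term drops out of the estimates, by (N4). Compared with [Du, DFG], the seminorms are defined on the finite Grassmann algebra itself, so no operator fields or conditional expectations have to be constructed.

The bound (13) improves the constants of [OS], but not those of [SW]. For the shift $h\mapsto h+3\gamma_C$, Theorem 2 gives the growth rate $2\omega_C$ per order, whereas [SW] obtains $\omega_C$.

Any seminorms satisfying (N1)–(N4) can be used in Section 4. The appendices apply this to two extensions mentioned in [OS]; neither is needed for Theorem 1. A multiscale application would also require extracting the relevant terms, which we have not addressed.

## Appendix A. Determinant bounds

It is remarked in [OS, §4.1] that the Gram constant may be replaced by a *determinant bound* in the sense of [PS]. This is a number $\delta_C>0$ such that
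$$\big|\det\big(\langle p_i,p'_j\rangle\,C(X_i,Y_j)\big)_{i,j\le n}\big|\le\delta_C^{2n}$$
for all $n$, all $X_i,Y_j\in\mathcal X$ and all $p_i,p'_j$ in the unit ball of $\mathbb C^n$. To cover this case we build the positivity argument of [SW] into the seminorms.

**Proposition 7.** *If a real or complex skew-symmetric matrix $C$ has determinant bound $\delta_C$, then Theorems 1 and 2 hold with $\delta_C$ in place of $\gamma_C$.*

*Proof.* It suffices to construct seminorms satisfying (N1)–(N4) with $\delta_C$ in place of $\gamma_C$. For $\underline X\in\mathcal X^n$ and a real symmetric $n\times n$ matrix $M$, put $\Gamma_{ij}=M_{ij}C(X_i,X_j)$. With auxiliary Grassmann generators $\eta_1,\dots,\eta_n$, define
$$[\underline X;M]=\Big(e^{\frac12\sum_{i,j}\Gamma_{ij}\partial_{\eta_i}\partial_{\eta_j}}\,\eta_1\cdots\eta_n\Big)\Big|_{\eta_i=\psi(X_i)}.$$
For $n=0$ this is $1$. The element $[\underline X;M]$ has parity $(-1)^n$, and
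$$[\underline X;0]=\psi(X_1)\cdots\psi(X_n),\qquad[\underline X;M]\,[\underline X';M']=[\underline X,\underline X';M\oplus M'],\qquad P_\tau[\underline X;M]=[\underline X;M+\tau J],$$
where all entries of $J$ equal $1$. The last identity is the chain rule: before the substitution, $\Delta_C$ acts as $\sum_{i,j}C(X_i,X_j)\partial_{\eta_i}\partial_{\eta_j}$.

Call $M$ *$t$-admissible* if it is positive semidefinite with diagonal entries at most $t$. Define
$$|F|_t=\inf\Big\{\sum_\nu|c_\nu|\,\delta_C^{\,n_\nu}\;:\;F=\sum_\nu c_\nu[\underline X_\nu;M_\nu],\ \ \underline X_\nu\in\mathcal X^{n_\nu},\ \ M_\nu\text{ is $t$-admissible}\Big\}.$$
The first identity shows that this is finite and gives (N3). The second identity and the parity give (N1), since direct sums of $t$-admissible matrices are $t$-admissible. The third gives (N4), since $M+(t-s)J$ is $t$-admissible when $M$ is $s$-admissible.

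The constant term of $[\underline X;M]$ is $\pm\operatorname{Pf}\Gamma$ for even $n$ and zero for odd $n$. If $M$ is $t$-admissible with $t\le1$, then $M_{ij}=\langle p_i,p_j\rangle$ with $p_i$ in the unit ball of $\mathbb R^n$. Hence $|\operatorname{Pf}\Gamma|=|\det\Gamma|^{1/2}\le\delta_C^n$, which gives (N2). ∎

## Appendix B. General scale dependence

An extension to nonconstant $\dot C(s)$ is announced in [OS, §5]. The following version is a consequence of Lemma 4.

Let $\dot C(s)$, $0\le s\le1$, be a continuous family of real skew-symmetric matrices, and put $C_{t,s}=\int_s^t\dot C(r)\,dr$. Define $\mathcal G_T$ by (3), with $P_t$, $P_{t-s}$ and $C$ replaced by $e^{\frac12\Delta_{C_{t,0}}}$, $e^{\frac12\Delta_{C_{t,s}}}$ and $\dot C(s)$.

**Proposition 8.** *Suppose that $\dot C(s)(X,Y)=\langle f_X(s),g_Y(s)\rangle$, where $\mathcal H$ is a Hilbert space and $f_X,g_X\in L^2([0,1],\mathcal H)$ have norm at most $\gamma$. Then (7) holds with $\gamma$ in place of $\gamma_C$ and $\alpha(t)=\int_0^t|\dot C(s)|\,ds$ in place of $t|C|$.*

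*Proof.* Put
$$q_{t,s}(a)=\frac12\int_s^t\big(\|f_a(r)\|^2+\|g_a(r)\|^2\big)\,dr.$$
The calculation (10), carried out in $L^2([s,t],\mathcal H)$, shows that $q_{t,s}$ dominates $C_{t,s}$. Moreover, $q_{1,t}+q_{t,s}=q_{1,s}$ and $q_{1,0}(\psi(X))\le\gamma^2$. By Lemma 4, the seminorms $|F|_t=\mathbf M_{q_{1,t}}(F)$ satisfy (N1)–(N4) for the new convolutions, with $\gamma$ in place of $\gamma_C$. The proof of (11) now applies with $\alpha(t)$ in place of $|C|t$, because the integral in (12) becomes
$$\frac12\int_0^t\alpha'(s)\,(2\alpha(s))^{l-2}\,ds=\frac{(2\alpha(t))^{l-1}}{4(l-1)}.\qquad∎$$
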